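\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\vec#1{{\bf #1}}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle #1|}
\def\ip#1#2{\langle #1,#2\rangle}
\def\tr{{\rm Tr}}
\def\dist{{\rm dist}}
\def\su{\mathfrak{su}}
\def\N{{\cal N}}
\begin{document}
\title{Heisenberg-limited Hamiltonian identification for controlled
$N$-level systems with a single readout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the internal and control Hamiltonians of any controllable
$N$-level system can be identified at the Heisenberg limit, up to a change of
basis, using bounded piecewise constant fields, one unknown initial state and
one unknown binary readout. No operation is assumed to be calibrated. The
leading term of the total time is polynomial in $N$ and does not depend on the
Hamiltonians, however weak the controls or small the spectral gaps. It is
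optimal for every system up to a factor set by the dimension, the number of
controls and the readout contrast.
\end{abstract}
\maketitle

A quantum device can be steered only as precisely as its Hamiltonian and its
couplings to the control fields are known. In a new device both are unknown,
and there is often just one way to initialize it and one way to read it out.
Schirmer, Kolli and Oi~\cite{SKO} showed how to identify a qubit in this
situation from its oscillations under constant fields, and raised the question
of higher dimensions. An error analysis for qubits followed~\cite{Cole}. It is
now understood that controllable systems of any dimension are identifiable up
to a change of basis~\cite{BY}, and related results cover unknown dipole
couplings, open systems and noisy operations~\cite{Leghtas}.

However, identifiability does not settle the cost. The best possible scaling
is the Heisenberg limit, an error $\epsilon$ after a total time of order
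$1/\epsilon$. General learning protocols reach it with the help of trusted
gates~\cite{YF,HTFS} or known static fields~\cite{BZMT}. Recent protocols that
tolerate unknown preparation and readout errors still assume perfect
single-qubit gates~\cite{XLC}, while those that give up control during the
evolution are limited to $1/\epsilon^2$~\cite{Gong}. The closest methods for
uncalibrated operations are robust phase estimation~\cite{RPE}, Floquet
calibration~\cite{Floquet} and gate set tomography~\cite{GST}. They amplify
errors by repeating a sequence, but they start near known target gates, and
the gain depends on the gates and on the sequences found for them. Sensing
with bounded controls has likewise been treated by optimizing pulses for a
given model~\cite{SWC}. We prove that every controllable system has pulses
that amplify all its parameters at a rate depending only on its dimension and
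number of controls. We then show how to find and use such pulses without an
initial model. To our knowledge, no guarantee of this kind was known even for
a qubit.

We consider an $N$-level system, $N\ge2$, with Hamiltonian
\begin{equation}\label{eq:H}
 H[f]=H_0+\sum_{m=1}^M f_m H_m,\qquad |f_m|\le1,
\end{equation}
where $\hbar=1$ and the $H_m$ are unknown traceless Hermitian matrices. We
assume that an upper bound on their operator norms is known, and choose the
unit of time so that $\|H_m\|\le1$. A \emph{pulse} $w$ is a piecewise constant
field $f(t)$ of duration $|w|$, with propagator $U_w$. We write $uw$ for $u$
followed by $w$. In one \emph{shot} the system is prepared in a fixed state
$\rho$, a pulse is applied, and the readout gives 1 with probability
\begin{equation}
 p(w)=P(U_w),\qquad P(U)=\tr(EU\rho U^\dagger),
\end{equation}
and 0 otherwise. Both $\rho$ and the effect $0\le E\le I$ are unknown. The
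\emph{contrast} $\gamma$ is the product of their spectral widths (largest
minus smallest eigenvalue). For the qubit of Ref.~\cite{SKO}, with readout
error probability $\eta$, it is $|1-2\eta|$. The cost $T$ of an experiment is
the sum of the durations of its pulses. Classical computation is not counted.

Write $\vec H=(H_0,\dots,H_M)$ and $\Sigma=(\vec H,\rho,E)$. The system is
\emph{controllable} if the $iH_m$ generate $\su(N)$. There is then a finite
time $\tau$ such that every element of $SU(N)$ is the propagator of a pulse of
duration at most $\tau$~\cite{JS}. The data are unchanged if all the operators
are conjugated by a unitary, or if $(H_m,\rho,E)$ is replaced by
$(-\bar H_m,\bar\rho,\bar E)$. We call these maps and their compositions
\emph{gauge transformations}. They act on the $iH_m$ as the automorphisms of
$\su(N)$. For tuples of traceless Hermitian matrices let
$\ip{\vec A}{\vec B}=\sum_m\tr(A_mB_m)$ and
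$|\vec B|^2=\ip{\vec B}{\vec B}$. Let $\dist(\vec H,\vec H')$ be the minimum
of $|\vec H-\vec H'|$ over gauge transformations of $\vec H'$.

Our main result is the following. \emph{There is a protocol, depending only on
$N$, $M$ and $\epsilon,\delta\in(0,\frac12)$, such that for every controllable
$\Sigma$ with $\gamma>0$, with probability at least $1-\delta$, it returns an
estimate with $\dist(\hat{\vec H},\vec H)\le\epsilon$ in total time}
\begin{equation}\label{eq:main}
 T\le \frac{C\,MN^4\sqrt{N+\ln M}}{\gamma^2\,\epsilon}\,\ln\frac{MN}{\delta}
   +C_\Sigma\ln^2\frac1{\epsilon\delta},
\end{equation}
\emph{using at most $C_\Sigma\ln^2(1/\epsilon\delta)$ shots.} Here and below
$C$ and $c$ are positive absolute constants. The constant $C_\Sigma$ does not
depend on $\epsilon$ or $\delta$, and can be held fixed on a neighborhood of
$\Sigma$. Thus weak controls, small gaps and a long control time $\tau$ affect
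only the logarithmic term. So does any fixed dead time per shot.

We also prove a converse. \emph{Fix $\rho$, $E$ and any controllable $\vec H$
with all $\|H_m\|<1$. Suppose a protocol reaches accuracy $\epsilon$ within
time $T$, with probability at least $2/3$, throughout a fixed neighborhood of
$\vec H$. Then for all sufficiently small $\epsilon$}
\begin{equation}\label{eq:low}
 T\ge \frac{c\,MN^3}{\sqrt{N+M}\;\epsilon},
\end{equation}
\emph{even if perfect instantaneous gates may be inserted in the pulses.
Without such gates, there are systems with $M=1$ that require
$T\ge cN^3/\epsilon$.} For $M\le N$ and fixed $\gamma$ and $\delta$, the
leading term of Eq.~(\ref{eq:main}) is therefore within a factor
$O(N^2\ln N)$ of anything that perfect gates could achieve.

We first check that the data determine $\vec H$ up to gauge. This is
essentially the result of Ref.~\cite{BY}, in the form we need. Let $\Sigma$ be
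controllable with $\gamma>0$, and let $\Sigma'$ be any $N$-level system with
$p'(w)=p(w)$ for all pulses. The closure of the set of pairs $(U_w,U'_w)$ is a
closed subsemigroup of a compact group, and hence a group. On it
$P(U)=P'(U')$. The representation ${\rm Ad}_U$ of this group on $\su(N)$ is
irreducible over $\mathbb C$. If $\rho_0,E_0\ne0$ are the traceless parts of
$\rho,E$, then $P(U)$ is a constant plus the nonzero matrix coefficient
$\tr(E_0U\rho_0U^\dagger)$. By Schur orthogonality ${\rm Ad}_U$ occurs in
${\rm Ad}_{U'}$, and since their dimensions agree they are equivalent.

Differentiating along constant pulses gives a real invertible $S$ with
$S\,{\rm ad}(iH_m)S^{-1}={\rm ad}(iH'_m)$ for all $m$. As the $iH_m$ generate
$\su(N)$, the map $iH_m\mapsto iH'_m$ extends to an automorphism. After a
gauge transformation we therefore have
\begin{equation}\label{eq:ident}
 \vec H'=\vec H,\qquad P'=P,\qquad \gamma'=\gamma .
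\end{equation}
The last equality holds because $P'=P$ forces
$E_0'\otimes\rho_0'=E_0\otimes\rho_0$, by the linear independence of the
matrix elements of an irreducible representation.

Geometrically, the gauge orbit of $\vec H$ has tangent vectors
$(i[X,H_m])_m$, with $X$ traceless Hermitian. Its normal space is
\begin{equation}\label{eq:normal}
 \N=\Big\{\vec A:\ \sum_{m=0}^M[H_m,A_m]=0\Big\}.
\end{equation}
Only $X=0$ commutes with all the $H_m$, so $\N$ has dimension
$\nu=M(N^2-1)$. These are the directions that we must amplify.

Fix a basis $\ket1,\dots,\ket N$ and a diagonal $D\in SU(N)$ with distinct
eigenvalues $e^{-i\theta_j}$. Put $\xi=\ket1\bra1-\ket2\bra2$. If $U_w=D$,
the phase $\omega=\theta_1-\theta_2$ continues to a smooth function of the
Hamiltonians near $\vec H$. First-order perturbation theory gives its
derivative in the direction $\vec B$,
\begin{equation}\label{eq:Phi}
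 \Phi_w(\vec B)=\int_0^{|w|}\tr\big(B[f(t)]\,Y(t)\big)\,dt,
 \qquad Y=U\xi U^\dagger,
\end{equation}
where $U(t)$ is the propagator up to time $t$ and
$B[f]=B_0+\sum_{m\ge1}f_mB_m$.

The key fact is that this derivative can be prescribed. \emph{For every
$\vec A\in\N$ with all $\|A_m\|\le1$, and every $\zeta>0$, there is a pulse
with $U_w=D$ such that for all $\vec B$}
\begin{equation}\label{eq:amp}
 \left|\frac{\Phi_w(\vec B)}{|w|}
 -\frac{\ip{\vec A}{\vec B}}{2(N^2-1)}\right|\le\zeta|\vec B| .
\end{equation}

To prove it, consider the nonlinear flow on $SU(N)$
\begin{equation}\label{eq:flow}
 i\frac{dU}{ds}=\sum_{m=0}^M g_mH_mU,\qquad
 g_m=\delta_{m0}+\tfrac14\tr(A_mY).
\end{equation}
Since $|\tr(A_mY)|\le2$, we have $|g_m|\le\frac12\le g_0$ for $m\ge1$. In the
time variable $dt=g_0\,ds$, each trajectory is therefore a solution of the
Schr\"odinger equation for Eq.~(\ref{eq:H}), with admissible fields
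$f_m=g_m/g_0$. These fields are computed in advance and applied in open loop.

The flow preserves Haar measure. Indeed, each vector field $-iH_mU$ generates
left translations and has zero divergence, and along it $Y$ changes at the
rate $-i[H_m,Y]$. The divergence of Eq.~(\ref{eq:flow}) is thus
\begin{equation}
 -\frac i4\sum_m\tr\big(A_m[H_m,Y]\big)
 =\frac i4\tr\Big(Y\sum_m[H_m,A_m]\Big),
\end{equation}
which vanishes by Eq.~(\ref{eq:normal}). That condition is the analogue of the
one defining harmonic cocycles in group theory~\cite{Ozawa}, and the use of an
invariant measure to produce a trajectory with a given average is familiar
from ergodic optimization~\cite{Jenkinson}.

Start the flow at a Haar-random point and follow it for $0\le s\le s_1$. Then
$U$ is Haar distributed at every $s$, so $Y$ has mean zero and Schur
orthogonality gives
\begin{equation}
 \mathbb E\,[\tr(AY)\tr(BY)]=\frac{2\,\tr(AB)}{N^2-1}
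\end{equation}
for traceless $A,B$. The mean duration of this piece is
$\mathbb E\int g_0\,ds=s_1$. Its mean contribution to Eq.~(\ref{eq:Phi}) is
\begin{equation}
 \mathbb E\int_0^{s_1}\sum_m g_m\tr(B_mY)\,ds
 =\frac{s_1\ip{\vec A}{\vec B}}{2(N^2-1)} .
\end{equation}
By the law of large numbers there is a finite collection of $K$ pieces whose
average duration and average linear functional are as close to these means as
we wish. This remains true after their continuous fields are replaced by
sufficiently fine piecewise constant ones.

Now join the pieces with $K+1$ steering pulses, which take $I$ to the start of
the first piece, the end of each piece to the start of the next, and the end
of the last to $D$. Together these add at most $2K\tau$ to the duration and at
most $4K\tau\sqrt{M+1}\,|\vec B|$ to $|\Phi_w(\vec B)|$. Both are negligible
compared with $Ks_1$ when $s_1$ is large, which proves Eq.~(\ref{eq:amp}).
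The control time thus affects the length of the pulse but not its rate.

The phase $\omega$ can be observed with the given preparation and readout. For
$k=0,1,2,3$, let the pulse $a_k$ take the eigenvectors of $\rho$ with largest
and smallest eigenvalue to $(\ket1\pm(-i)^k\ket2)/\sqrt2$, and the other
eigenvectors to $\ket3,\dots,\ket N$, up to phases. Let $b$ likewise take
$(\ket1\pm\ket2)/\sqrt2$ to the extreme eigenvectors of $E$, and
$\ket3,\dots,\ket N$ to the others. For any diagonal unitary $D'$ with phase
difference $\omega'$, the probability $P(U_bD'^{\,n}U_{a_k})$ is a constant
plus $\frac\gamma2\cos(n\omega'-k\pi/2)$. Hence
\begin{equation}\label{eq:ramsey}
 \sum_{k=0}^3 i^kP(U_bD'^{\,n}U_{a_k})=\gamma e^{in\omega'} .
\end{equation}

Next we choose enough directions $\vec A$ to resolve all of $\N$. We use three
standard Gaussian estimates~\cite{DS}. A standard Gaussian traceless Hermitian
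matrix has mean norm at most $C\sqrt N$. A 1-Lipschitz function of a standard
Gaussian vector exceeds its mean by $t$ with probability at most
$e^{-t^2/2}$. The smallest singular value of a $q\times\nu$ standard Gaussian
matrix is below $\sqrt q-\sqrt\nu-t$ with probability at most $e^{-t^2/2}$.

Draw $q=16\nu$ independent standard Gaussian vectors $\vec G^{(\ell)}$ in
$\N$. Adding independent Gaussians from $\N^\perp$ makes each component a
standard Gaussian matrix, so $\mathbb E\|G^{(\ell)}_m\|\le C\sqrt N$ by
Jensen's inequality. By a union bound, with probability at least $3/4$ all
these norms are at most $\beta=C\sqrt{N+\ln M}$. Since $\nu\ge3$, with
probability more than $3/4$ the matrix with rows $\vec G^{(\ell)}$ has
smallest singular value at least $\sqrt q/2$. Fix an outcome with both
properties and put $\vec A^{(\ell)}=\vec G^{(\ell)}/\beta$. Then
$\|A_m^{(\ell)}\|\le1$, and for all $\vec B\in\N$
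\begin{equation}\label{eq:frame}
 \max_\ell\frac{|\ip{\vec A^{(\ell)}}{\vec B}|}{2(N^2-1)}
 \ge\frac{2|\vec B|}{\Gamma},\qquad \Gamma=8\beta N^2 .
\end{equation}
The number $\Gamma$ depends only on $N$ and $M$.

These pulses depend on the unknown system, so we need a criterion for
accepting them on the basis of finite data. A \emph{design} consists of a
rational number $\hat\gamma>0$ and pulses $w_1,\dots,w_q,a_0,\dots,a_3,b$ with
rational amplitudes and durations. Its signals are
\begin{equation}
 z_\ell(n)=\sum_{k=0}^3i^k\,p(a_kw_\ell^nb).
\end{equation}
We call the design \emph{valid} on a set $Z$ of systems if two conditions
hold. First, each member of $Z$ has contrast at most $2\hat\gamma$ and has
phases $\omega_\ell$ such that
\begin{equation}\label{eq:V1}
 |z_\ell(n)-\hat\gamma e^{in\omega_\ell}|\le\hat\gamma/4
 \quad\text{for all }n\ge1 .
\end{equation}
This fixes the phases modulo $2\pi$. Second, any two members satisfy
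\begin{equation}\label{eq:V2}
 \dist(\vec H',\vec H'')\le
 \Gamma\max_\ell\frac{|\omega'_\ell-\omega''_\ell|_{2\pi}}{|w_\ell|},
\end{equation}
where $|\cdot|_{2\pi}$ is the distance to the nearest multiple of $2\pi$.
Validity passes to subsets.

\emph{If $\Sigma$ is controllable and $\gamma>0$, some design is valid on an
open set $\cal O$ that contains every system with the same probabilities as
$\Sigma$.} To see this, take $w_\ell$ from Eq.~(\ref{eq:amp}) with
$\vec A=\vec A^{(\ell)}$ and $\zeta=1/(2\Gamma)$. Take $a_k$ and $b$ as in
Eq.~(\ref{eq:ramsey}), and $\hat\gamma=\gamma$. Then move all these data
slightly to rational values. Let $\cal O$ consist of the gauge transforms of
systems for which $|\vec H'-\vec H|$, $\sup|P'-P|$ and $|\gamma'-\gamma|$ are
less than $r$. It is open, and by Eq.~(\ref{eq:ident}) it contains the
required systems. We check validity when $r$ and the rounding are small.

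As $D$ has distinct eigenvalues, a system with $|\vec H'-\vec H|<r$ has
$U'_{w_\ell}=VD'V^\dagger$, with $V$ near $I$ and $D'$ diagonal and near $D$.
The propagator of $a_kw_\ell^nb$ is then close to the argument of $P$ in
Eq.~(\ref{eq:ramsey}), \emph{uniformly in $n$}. This gives
Eq.~(\ref{eq:V1}), with $\omega'_\ell$ the phase difference of $D'$. Gauge
transforms have the same signals and so satisfy it too.

For Eq.~(\ref{eq:V2}), bring both systems into the ball of radius $r$ about
$\vec H$. Conjugate each by the unitary that minimizes its distance to
$\vec H$. It stays in the ball, and its phases, being determined by
eigenvalues, do not change. Stationarity of the distance gives
$\sum_m[H_m,H'_m]=0$, so both systems now lie in $\vec H+\N$. By continuity we
may assume that throughout the ball $\omega_\ell$ varies by less than $\pi$,
and that the derivative of $\omega_\ell/|w_\ell|$ is within $1/\Gamma$ of the
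functional $\ip{\vec A^{(\ell)}}{\cdot}/[2(N^2-1)]$. Integrating along the
segment between the two systems and using Eq.~(\ref{eq:frame}), we find
$\max_\ell|\omega'_\ell-\omega''_\ell|/|w_\ell|\ge|\vec H'-\vec H''|/\Gamma$,
as required.

The first step of the protocol finds a valid design. Enumerate the rational
pulses $u_1,u_2,\dots$, and enumerate the designs. In round $k$, estimate
$p(u_1),\dots,p(u_k)$ to within $1/k$, with total failure probability at most
$2^{-k-1}\delta$. Let $Z_k$ be the set of all systems consistent with these
estimates. Stop as soon as one of the first $k$ designs is valid on $Z_k$, and
call that set $Z$.

With probability at least $1-\delta/2$ every estimate is correct, so that
$\Sigma\in Z_k$ in every round. To bound the number of rounds, consider
\begin{equation}
 Z_k^*=\{\Sigma':\ |p'(u_j)-p(u_j)|\le3/k\ \text{ for } j\le k\}.
\end{equation}
These sets are compact and decreasing. Rational pulses approximate all pulses,
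so the intersection consists of the systems with the same probabilities as
$\Sigma$. Hence $Z^*_{k_0}\subset\cal O$ for some $k_0$, which we may take
larger than the index of the design constructed above. Since
$Z_{k_0}\subset Z^*_{k_0}$, the search stops by round $k_0$, at a cost of at
most $C_\Sigma\ln(1/\delta)$ in time and in shots. The same inclusion holds if
the true system is any sufficiently close neighbor of $\Sigma$, so $k_0$
serves for a whole neighborhood.

The second step is nonadaptive and follows robust phase
estimation~\cite{RPE}. Let $J_\ell\ge0$ be the least integer with
$2^{J_\ell}|w_\ell|\ge3\Gamma/\epsilon$. For $j=0,\dots,J_\ell$, estimate each
of the four probabilities in $z_\ell(2^j)$ from
\begin{equation}\label{eq:shots}
 \big\lceil32\hat\gamma^{-2}\,[\ln(32q/\delta)+J_\ell-j]\big\rceil
\end{equation}
shots. By Hoeffding's inequality and a union bound, with probability at least
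$1-\delta/2$ all these estimates are accurate to $\hat\gamma/8$. The estimated
signal $\hat z_\ell(2^j)$ is then within $3\hat\gamma/4$ of
$\hat\gamma e^{i2^j\omega_\ell}$. As $\arcsin(3/4)<\pi/3$, the true system
satisfies
\begin{equation}\label{eq:fit}
 |2^j\omega_\ell-\arg\hat z_\ell(2^j)|_{2\pi}<\pi/3
 \quad\text{for all }\ell,j .
\end{equation}
We return the Hamiltonians of any member of $Z$ whose phases satisfy these
inequalities.

Let $\Delta\in[0,\pi]$ be the resulting error in $\omega_\ell$. Then
$|2^j\Delta|_{2\pi}<2\pi/3$ for all $j\le J_\ell$. If $2^j\Delta<2\pi/3$ and
$j<J_\ell$, then $2^{j+1}\Delta<4\pi/3$, and the next condition forces
$2^{j+1}\Delta<2\pi/3$. By induction $\Delta<3\cdot2^{-J_\ell}$, and
Eq.~(\ref{eq:V2}) gives $\dist(\hat{\vec H},\vec H)\le\epsilon$.

To count the cost, note that $\gamma/2\le\hat\gamma\le2$, the upper bound
coming from Eq.~(\ref{eq:V1}) and $|z_\ell|\le\sqrt2$. Also
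$2^{J_\ell}|w_\ell|\le6\Gamma/\epsilon+|w_\ell|$. Summing
Eq.~(\ref{eq:shots}) with weights $2^j|w_\ell|$, the time spent in the
repeated pulses is at most
\begin{equation}
 C\gamma^{-2}\ln(q/\delta)\sum_{\ell=1}^q
 \big(\Gamma/\epsilon+|w_\ell|\big).
\end{equation}
The design is one of the first $k_0$, so its pulse lengths are bounded by
$C_\Sigma$. The number of shots, and the time spent in $a_k$ and $b$, are
therefore at most $C_\Sigma\ln^2(1/\epsilon\delta)$. Inserting $q$ and
$\Gamma$ proves Eq.~(\ref{eq:main}).

Finally, one may also want the orientation of the Hamiltonians relative to the
preparation and readout, as given by the polar angles of Ref.~\cite{SKO}. This
is the information contained in $P$. All such functions lie in one
finite-dimensional space. On any sufficiently fine net of $SU(N)$, with mesh
depending only on $N$, a function in this space attains at least half its
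supremum norm. Take the shortest list $u_1,\dots,u_k$ whose propagators under
$\hat{\vec H}$ form such a net. For small $\epsilon$ its length is at most
$C_\Sigma$. Estimate these probabilities to within $\alpha$, in time
$C_\Sigma\alpha^{-2}\ln(1/\delta)$, and choose $\hat\rho,\hat E$ to minimize
the largest misfit.

In the gauge where $|\hat{\vec H}-\vec H|\le\epsilon$, the true pair has
misfit at most $\alpha+C_\Sigma\epsilon$. Hence
$\sup|\hat P-P|\le4\alpha+C_\Sigma\epsilon$. With probability at least
$1-2\delta$, the completed model therefore predicts every experiment with
error
\begin{equation}
 |\hat p(w)-p(w)|\le4\alpha+C_\Sigma\epsilon+2\sqrt{M+1}\,\epsilon|w| .
\end{equation}
Only the Heisenberg-limited error $\epsilon$ accumulates with the length of
the pulse. We show below that the cost $\alpha^{-2}$ cannot be avoided.

As an illustration, take a qubit with $2H_m=\vec d_m\cdot\boldsymbol\sigma$,
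and write $A_m=\vec a_m\cdot\boldsymbol\sigma$ and
$Y=\vec s\cdot\boldsymbol\sigma$. Equation~(\ref{eq:normal}) becomes
$\sum_m\vec d_m\times\vec a_m=0$, and the amplifying fields are
\begin{equation}
 f_m=\frac{\vec a_m\cdot\vec s}{2+\vec a_0\cdot\vec s}.
\end{equation}
Suppose $2H_0=\sigma_x$ and $2H_1=\mu\sigma_y$, with $0<\mu\ll1$. Under a
constant field the Bloch vector precesses at the frequency
$\sqrt{1+f^2\mu^2}$. Its derivative with respect to $\mu$ is at most $\mu$, so
such frequencies lose their sensitivity as the control weakens. The choice
$A_0=0$, $A_1=\sigma_y$ gives $f=s_y/2$ and a mean sensitivity
$\mathbb E\,s_y^2/2=1/6$ for every $\mu$. Here the flow reproduces resonant
driving. In general it provides the same kind of amplification without any
assumption on the spectrum.

To evaluate the strategy against all others, we now prove the lower bounds.
Suppose the system is drawn uniformly from a finite set of candidates with the
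same $\rho$ and $E$. Suppose that in some shot all their propagators are
within $x$ of a reference unitary. Conditioned on any previous outcomes, the
mutual information between this shot and the candidate is at most
\begin{equation}\label{eq:info}
 19\min\{1,x^2\}
\end{equation}
nats. For $x>1/4$ this holds because the outcome is one bit. Otherwise,
exchange the outcomes if necessary so that the reference probability $p_0$ is
at most $1/2$. As $\sqrt p$ is the Hilbert--Schmidt norm of
$E^{1/2}U\rho^{1/2}$, we have $|\sqrt p-\sqrt{p_0}|\le x$. With
$p_1=p_0+x^2\le9/16$ this gives $|p-p_1|\le2x\sqrt{2p_1}$. The relative
entropy of each candidate's outcome with respect to a coin of bias $p_1$ is
then at most $(p-p_1)^2/[p_1(1-p_1)]\le19x^2$, which implies
Eq.~(\ref{eq:info}). By the chain rule these bounds add over the shots of any
adaptive protocol, which we stop before it exceeds time $T$.

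For example, conjugate the $H_m$ by $e^{i\alpha X}$, with $\|X\|\le1$, and
keep $\rho$ and $E$ fixed. A shot of duration $t$ has
$x\le2\alpha\min\{1,(M+1)t\}$, so $x^2\le4(M+1)\alpha^2t$. Distinguishing the
two orientations with probability $2/3$ thus takes $T\ge c/(M\alpha^2)$.

To treat the remaining parameters, let $\Pi$ be the orthogonal projection onto
$\N$. For perturbations of size $O(\epsilon)$,
\begin{equation}\label{eq:local}
 \dist(\vec H+\vec B,\vec H+\vec B')
 =|\Pi(\vec B-\vec B')|+O(\epsilon^2),
\end{equation}
with constants depending on $\vec H$. Indeed, the automorphism group is
compact, and only its identity fixes the generators $iH_m$, so the orbit map
is an embedding. The minimizing transformation is therefore conjugation by
$e^{iX}$ with $X=O(\epsilon)$, and expanding it gives Eq.~(\ref{eq:local}).
For small $\epsilon$, an $\epsilon$-accurate estimate thus distinguishes
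candidates whose projections are $3\epsilon$ apart.

Let $\vec G$ be a standard Gaussian in $\N$. The maximum of $\|G[f]\|$ over
admissible $f$ is attained at one of the $2^M$ corners. At each corner this
norm is a $\sqrt{M+1}$-Lipschitz function of $\vec G$, with mean at most
$C\sqrt{MN}$. Hence the set where
\begin{equation}
 |\vec G|\le2\sqrt\nu,\qquad \max_f\|G[f]\|\le C\sqrt{M(N+M)}
\end{equation}
has Gaussian measure at least $1/2$. Any ball of radius $\sqrt\nu/20$ has
measure at most $(\sqrt e/20)^\nu\le12^{-\nu}$, as one sees by multiplying its
volume by the maximal density. The set therefore contains at least
$12^\nu/2\ge9^\nu$ points that are $\sqrt\nu/20$ apart.

Scale these points by $60\epsilon/\sqrt\nu$ and use them as perturbations of
$\vec H$. By Fano's inequality, identifying the candidate with probability
$2/3$ requires $\frac23\nu\ln9-\ln2\ge\nu$ nats. Duhamel's formula gives
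$x\le C\epsilon t\sqrt{N+M}/N$ for a shot of duration $t$, whether or not
perfect gates are inserted. Since $\min\{1,x^2\}\le x$, the information
gathered is at most $C\epsilon T\sqrt{N+M}/N$. This proves
Eq.~(\ref{eq:low}).

For the stronger bound with $M=1$, let $H_0$ be the traceless part of
$h\,{\rm diag}(2,4,\dots,2^N)$, with $h=2^{-N-1}$. Its transition frequencies
are distinct multiples of $h$. Put $t_0=2\pi/h$, and let $H_1$ have zero
diagonal and all other entries equal to $\mu=1/(2N^2t_0)$. This system is
controllable, because polynomials in ${\rm ad}(iH_0)$ isolate every transition
of $H_1$. Perturb $H_1$ by real symmetric matrices $B$ with zero diagonal and
entries $\pm\lambda$, where $\lambda=6\epsilon/N\le1/(N^2t_0)$.

On an interval of length $t\le t_0$, the change in the propagator has norm at
most
\begin{equation}
 \Big\|\int_0^t f(s)\,e^{iH_0s}Be^{-iH_0s}ds\Big\|+2\lambda t .
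\end{equation}
The last term covers the omission of $H_1$ from the integral, which costs at
most $N^2\mu\lambda t^2$, and the Dyson remainder, which is at most
$(N\lambda t)^2$. The entries of the integral are $\pm\lambda$ times distinct
Fourier coefficients of $f$. By Bessel's inequality its Hilbert--Schmidt norm
is at most $\lambda\sqrt{t_0t}$. Cutting a shot of any duration $t$ into such
intervals gives $x\le3\lambda t+\lambda\sqrt{t_0t}$, and hence
$\min\{1,x^2\}\le7\lambda t$.

The Gilbert--Varshamov bound provides $e^{N(N-1)/16}$ sign patterns, any two
of which differ in at least a quarter of their off-diagonal entries. Let $W$
be the difference of two such perturbations and $\vec W=(0,W)$, so that
$|\vec W|\ge\lambda N/\sqrt2$. The commutator $[H_1,W]$ has zero diagonal, so
we can solve $[H_0,A_0]=-[H_1,W]$ for an off-diagonal Hermitian $A_0$. Its
Hilbert--Schmidt norm is at most $2\|H_1\||\vec W|/h\le|\vec W|$. Since
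$(A_0,W)\in\N$, taking the inner product with $\vec W$ shows that
$|\Pi\vec W|\ge|\vec W|/\sqrt2\ge3\epsilon$. For large $N$, Fano's inequality
now gives $\lambda T\ge cN^2$, that is, $T\ge cN^3/\epsilon$. Bounded $N$ is
covered by Eq.~(\ref{eq:low}).

In conclusion, one fixed preparation and one binary readout suffice to
identify every controllable finite-level system at the Heisenberg limit, with
a leading cost that does not depend on its Hamiltonians. Only the orientation
relative to the preparation and readout is subject to the standard quantum
limit. The power of $N$ is not settled: for one control and fixed contrast,
the worst-case exponent lies between $3$ and $9/2$. The constant $C_\Sigma$
comes from a compactness argument and we have no explicit bound on it, nor do
we claim that the classical search for a design is efficient. The evolution
has also been assumed unitary, so in practice the gain can persist only for
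pulses shorter than the coherence time.

\end{document}
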